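\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[algoruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\numP}{\#{\bf P}}
\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\eps}{\varepsilon}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\tnu}{\widetilde{\nu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Derandomising cycle popping]{Derandomising cycle popping, and counting bases of frame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

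\begin{abstract}
We show that approximate counting by cycle popping can be derandomised with polynomial overhead, on any directed graph, and that statistics of the loop-erased random walk can be approximated in deterministic polynomial time. This yields a deterministic fully polynomial-time approximation scheme (FPTAS) for the number of bases of the frame and lift matroids of gain graphs over finite groups, and of any rational matrix with at most two non-zero entries per column.
\end{abstract}

\maketitle

\section{Introduction}

Popping algorithms sample a combinatorial structure by repeatedly re-randomising its flaws. The prototype is Wilson's cycle popping~\cite{Wil96}, whose sequential form is the loop-erased random walk. Its relatives sample sink-free orientations~\cite{CPP02}, connected subgraphs~\cite{GJ19}, weighted cycle-rooted forests~\cite{KK17} and bases of bicircular matroids~\cite{GJ21}. Such samplers lead to randomised approximation schemes for \numP-hard counting problems, and one would like to know whether the randomness is needed.

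For cycle popping we show that it is not. We allow any weighted directed graph, and we let the probability of popping a cycle depend on the product of labels around it, as in the work of Kassel and Kenyon~\cite{KK17}; our labels come from a finite monoid. The partition function can then be approximated deterministically, within relative error~$\eps$, in time polynomial in the input size, $1/\eps$ and the expected run-time of the popping algorithm (Theorem~\ref{thm:popping}). There is no assumption on degrees or on decay of correlations. Behind this lies a deterministic polynomial-time algorithm for expectations of the loop-erased walk of an arbitrary Markov chain (Theorem~\ref{thm:walk}). It estimates, for instance, the probability that the loop-erased walk passes through a given vertex, a quantity for which exact methods have been developed in the planar case~\cite{KW15}.

Our main application is to counting bases of matroids. Guo and Jerrum~\cite{GJ21} gave a randomised approximation scheme for bicircular matroids, where exact counting is \numP-complete~\cite{GN06}, and Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV19} gave one for all matroids. Deterministic algorithms lag far behind. For general matroids they achieve a factor exponential in the rank~\cite{AOV18}, and no FPTAS exists in the independence oracle model~\cite{ABF94}. We obtain an FPTAS for the frame matroids of gain graphs over finite groups (Theorem~\ref{thm:frame}). These include the signed-graphic matroids and all restrictions of Dowling geometries. It follows that there is an FPTAS for every matrix with at most two non-zero entries per column, over the rationals or a fixed finite field (Corollary~\ref{cor:matrix}); bicircular matroids are the generic case. We also treat lift matroids, graphic matroids lifted by a bounded number of rows, and connected spanning subgraphs of bounded excess (Theorem~\ref{thm:lift}). We know of no earlier deterministic approximation scheme for frame or lift matroids in general, even one running in quasi-polynomial time.

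The established routes to derandomisation do not seem to reach these problems. A local sampler that stops after logarithmically many steps can be derandomised by enumeration~\cite{FGWWY23}. Anand, Freifeld, Guo, Wang and Wang~\cite{AFGWW25} did this for sink popping on graphs of minimum degree at least three. Our walks, however, have polynomial length. Popping partition functions are independence polynomials at negative activities, but the polynomial-time algorithms for these~\cite{PR17,HSV18} require bounded degree and constant slack in Shearer's condition, and we have neither. Generators for space-bounded computation~\cite{Nis92} do not apply directly, because loop erasure has to remember a whole path.

The closest work in method is that of Yin and Zhang~\cite{YZ26} on spin systems of unbounded degree. We take from them the idea of compressing a long sum of functions greedily in an $L^2$ norm, with inner products computed along a Markov chain. In their analysis a high-temperature condition ensures that the influence of each history of the recursion is dominated by its probability under that chain. Our histories are loop-erased paths, which are not Markovian, and there is no contraction. We therefore compress twice, in opposite directions. The first pass (Section~\ref{sec:avoid}) compresses the past of the walk against its future, which is Markovian. This gives the probability that the loop-erased path avoids any specified set. Those probabilities are the inner products needed in the second pass (Section~\ref{sec:walk}), which compresses the future against the loop-erased past. The second pass stores probability distributions on whole walks, and as a result its errors only add up.

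The polynomials in our run-times have large degree, and we have not optimised them. The method also uses the fact that the popped objects are cycles. It does not cover cluster popping, so it does not give an FPTAS for network reliability, a question raised in~\cite{AFGWW25}.

\section{Loop erasure and compression}

A \emph{labelled chain} consists of a directed graph $(V,A)$, possibly with loops and parallel arcs, rational probabilities $P(e)$ that sum to~$1$ over the arcs leaving each vertex, a finite monoid~$\Gamma$ given by its multiplication table, and labels $g:A\to\Gamma$. We are also given a rational function $\theta:\Gamma\to[0,1]$. Let $n=\abs V$. We write $P(u,v)$ for the total probability of the arcs from $u$ to~$v$, and $P_H$ for this matrix with the rows and columns in $H\subseteq V$ deleted.

A walk $\omega$ of length $\abs\omega=t\ge0$ is a starting vertex followed by $t$ consecutive arcs. Its vertices are $\omega_0,\dots,\omega_t$, and $\omega[0,i]$ is its prefix of length~$i$. Both $P(\omega)$ and $g(\omega)$ denote products over its arcs, in order. The walk \emph{avoids} $H$ if none of its vertices lies in~$H$.

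The \emph{loop erasure} $\LE(\omega)$ is obtained by reading the arcs in order while maintaining a path, initially the single vertex~$\omega_0$. If the head $x$ of the next arc is not on the path, the arc is appended. Otherwise the arc and the part of the path after $x$ form a cycle starting at~$x$, which is erased. Define
\[
\Theta(\omega)=\prod_{C\text{ erased from }\omega}\theta(g(C)),
\qquad
H(\omega)=\{\text{vertices of }\LE(\omega)\}\setminus\{\omega_t\}.
\]
We call $H(\omega)$ the \emph{history} of~$\omega$. A walk is \emph{tight} if it has length~$0$ or its last arc is appended.

\begin{lemma}\label{lem:LE}
\begin{enumerate}
\item If $\omega=\alpha\beta$ and $\beta$ avoids $H(\alpha)$, then $\LE(\omega)=\LE(\alpha)\LE(\beta)$, $H(\omega)=H(\alpha)\cup H(\beta)$ and $\Theta(\omega)=\Theta(\alpha)\Theta(\beta)$.
\item Every walk is uniquely of the form $\alpha\beta$, where $\alpha$ is tight and $\beta$ is a closed walk avoiding $H(\alpha)$.
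\item The walks whose loop erasure is the path $v_0,e_1,v_1,\dots,e_k,v_k$ are exactly the walks $\beta_0e_1\beta_1\cdots e_k\beta_k$, where $\beta_i$ is a closed walk at $v_i$ avoiding $\{v_0,\dots,v_{i-1}\}$. This expression is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), no arc of $\LE(\alpha)$ is erased while $\beta$ is read. For (2), cut the walk at the last time that its final vertex $v$ is appended, or at time~$0$ if $v$ is the starting vertex. From then on $v$ stays on the path, so the walk avoids $H(\alpha)$. Conversely, in any such decomposition $v$ is not appended during~$\beta$, by~(1), so the cut is unique. Part (3) follows by iterating (2) and using (1).
\end{proof}

Note that a closed walk has empty history, so (1) always applies when $\alpha$ is closed.

Our other tool is Maurey's sampling lemma~\cite{Pis81}, in the deterministic form used in~\cite{YZ26}. We need it with inexact inner products.

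\begin{lemma}\label{lem:compress}
Let $z_1,\dots,z_N$ be vectors in a real Hilbert space with $\norm{z_i}^2\le B$. Suppose we are given a probability vector $(\mu_i)$, an integer $L\ge1$, and every $\langle z_i,z_k\rangle$ within additive error $\eta\ge0$. Then in deterministic time polynomial in $L$ and the size of these data we can find indices $i_1,\dots,i_L$ with
\[
\Big\Vert\frac1L\sum_{r=1}^L z_{i_r}-\sum_i\mu_iz_i\Big\Vert^2\le \frac BL+8\eta .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the empirical distribution of $i_1,\dots,i_L$. The left side is
\[
Q=\sum_{i,k}(\lambda_i-\mu_i)(\lambda_k-\mu_k)\langle z_i,z_k\rangle .
\]
Let $\widetilde Q$ be the same expression with the given approximations. Since $\norm{\lambda-\mu}_1\le2$, we have $|Q-\widetilde Q|\le4\eta$. If the indices are drawn independently from $\mu$, then $\Ex Q\le B/L$. As $\widetilde Q$ is quadratic in~$\lambda$, its expectation given any initial segment of the indices can be computed exactly. Fix the indices one at a time without increasing it. At the end $\widetilde Q\le B/L+4\eta$.
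\end{proof}

\section{Avoidance probabilities}\label{sec:avoid}

Fix a starting vertex $o$. For $j\ge0$, $u\in V$ and $T\subseteq V$, let
\[
p_j(u,T)=\sum_{\alpha}P(\alpha)\,\ind{H(\alpha)\cap T=\emptyset},
\]
where $\alpha$ ranges over the walks of length $j$ from $o$ to $u$.

\begin{proposition}\label{prop:avoid}
Given $0<\eta<1$, we can compute $p_j(u,T)$ within additive error $\eta$ deterministically, in time polynomial in the input size, $j$ and $1/\eta$.
\end{proposition}

\begin{proof}
We first write $p_j(u,T)$ as the output of an exponentially large dynamic program. Its \emph{nodes} are the pairs $(s,v)$ with $0\le s\le j$ and $v\in V$, together with a final node~$*$. The node $(s,v)$ carries a measure on subsets of $V\setminus\{v\}$. Write $\delta_H$ for the unit mass at $H$, and $\mass(\cdot)$ for the total signed mass of a measure. For $a=(s,v)$ and $b=(s',v')$ with $s<s'$, define linear maps by
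\begin{align*}
M_{ab}\,\delta_H&=\ind{v\notin T}\,\ind{v'\notin H\cup\{v\}}\;P_H^{\,s'-s-1}(v,v)\,P(v,v')\;\delta_{H\cup\{v\}},\\
M_{a*}\,\delta_H&=\ind{v=u}\;P_H^{\,j-s}(v,v)\;\delta_H .
\end{align*}
All other $M_{ab}$ are zero. Let $N_{ab}=M_{ab}+\sum_cM_{cb}N_{ac}$, which is the sum of the compositions of these maps along all sequences of nodes from $a$ to~$b$.

For $a,b$ as above, let $\mathcal W_{ab}$ be the set of tight walks $\omega$ of length $s'-s$ from $v$ to $v'$ with $H(\omega)\cap T=\emptyset$. Let $\mathcal W_{a*}$ be the set of all walks $\omega$ of length $j-s$ from $v$ to $u$ with $H(\omega)\cap T=\emptyset$. In both cases
\begin{equation}\label{eqn:chains}
N_{ab}\,\delta_H=\sum_{\omega\in\mathcal W_{ab}}P(\omega)\,\ind{\omega\text{ avoids }H}\;\delta_{H\cup H(\omega)} .
\end{equation}
Indeed, by Lemma~\ref{lem:LE}(2), a tight walk of positive length is uniquely $\alpha\beta e$, where $\alpha$ is tight, $\beta$ is closed and avoids $H(\alpha)$, and the head of the arc $e$ is not on $\LE(\alpha)$. The last map in a composition sums over $\beta$ and~$e$. So \eqref{eqn:chains} follows for $b\ne*$ by induction on $s'$. The case $b=*$ follows in the same way from the decomposition $\alpha\beta$.

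Put $a_0=(0,o)$ and $\mu_b=\ind{b=a_0}\delta_\emptyset+N_{a_0b}\,\delta_\emptyset$. By \eqref{eqn:chains}, every $\mu_b$ has mass at most~$1$, and $\mass(\mu_*)=p_j(u,T)$.

Next we choose a norm in which to compress. For a node $a=(s,v)$, consider real functions on the walks from $v$ of length at most~$j$, with inner product $\langle\varphi,\psi\rangle=\sum_\omega P(\omega)\varphi(\omega)\psi(\omega)$. Let $\psi_H$ be the indicator that a walk avoids~$H$. Then $\norm{\psi_H}^2\le j+1$, and
\[
\langle\psi_H,\psi_{H'}\rangle=\sum_{i=0}^j\sum_xP_{H\cup H'}^{\,i}(v,x)
\]
can be computed exactly. For a signed measure $\Delta$ at $a$, put $\norm\Delta_a=\norm{\sum_H\Delta(H)\psi_H}$. The set $\mathcal W_{ab}$ does not depend on~$H$. Its walks all have the same length, so its indicator has norm at most~$1$. By \eqref{eqn:chains} and Cauchy--Schwarz,
\begin{equation}\label{eqn:CS}
\abs{\mass(N_{ab}\Delta)}\le\norm\Delta_a\qquad\text{for every node }b.
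\end{equation}

Set $\xi=\eta/((j+1)n)$ and $L=\lceil4(j+1)/\xi^2\rceil$. The algorithm visits the nodes in order of increasing~$s$, with $*$ last. At node $b$ it forms
\[
\tnu_b=\ind{b=a_0}\delta_\emptyset+\sum_aM_{ab}\,\nu_a .
\]
If $b=*$, it outputs $\mass(\tnu_*)$. Otherwise, provided that $\mass(\tnu_b)\le2$, it applies Lemma~\ref{lem:compress} with exact inner products to the vectors $2\psi_H$. Their probabilities are $\tnu_b(H)/2$, and the remaining probability goes to the zero vector. The result is a non-negative measure $\nu_b$ with at most $L$ atoms and $\norm{\nu_b-\tnu_b}_b\le\xi$.

By induction over the nodes,
\[
\tnu_b=\mu_b+\sum_aN_{ab}(\nu_a-\tnu_a).
\]
Hence \eqref{eqn:CS} gives $\abs{\mass(\tnu_b)-\mass(\mu_b)}\le(j+1)n\xi=\eta$. This shows both that the proviso always holds and that the output is accurate. Each $\tnu_b$ has at most $(j+1)nL+1$ atoms, and the weights of each $\nu_a$ are multiples of $2/L$. So all numbers have polynomially many bits, and the run-time is polynomial.
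\end{proof}

\section{Derandomising the loop-erasing walk}\label{sec:walk}

The previous proof used the fact that closed walks avoiding $H$ are counted by powers of~$P_H$. This fails once erased cycles carry weights. In this section we estimate
\begin{equation}\label{eqn:Phi}
\Phi=\Ex\big[\Theta(X)\,f\big(X_\ell,\,g(\LE(X))\big)\big],
\end{equation}
where $X$ is the random walk of length $\ell$ from $o$, and $f:V\times\Gamma\to[0,1]$ is a given rational function.

Let $\pi_{u,t}$ be the law of the random walk of length $t$ from~$u$. For $t=0,1,\dots,\ell$ we construct a substitute $\nu_{u,t}$, a probability distribution on polynomially many walks of length $t$ from~$u$. For $t=0$ there is only one such walk. For $t\ge1$, define the \emph{spliced} distribution $\tnu_{u,t}$ by the following experiment.
\begin{enumerate}
\item Draw an arc $e=(u,v)$ according to $P$, and draw $\omega$ from $\nu_{v,t-1}$.
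\item If $e\omega$ never returns to $u$, output $e\omega$.
\item Otherwise let $s\ge1$ be its first return time. Draw $\omega'$ independently from $\nu_{u,t-s}$, and output $(e\omega)[0,s]$ followed by $\omega'$.
\end{enumerate}
If the laws $\pi$ are used in place of $\nu$, the output has law $\pi_{u,t}$, by the strong Markov property. We will obtain $\nu_{u,t}$ by compressing $\tnu_{u,t}$.

Because of the restart in step (3), a stored walk is only ever used until it hits the current history. So let $\omega$ be a walk of length $t$ from $u$, and let $H\subseteq V\setminus\{u\}$. Let $\tau=\tau_H(\omega)$ be the first time that $\omega$ is in~$H$, or $t$ if there is no such time. Put $\mathcal O=\{0,\dots,\ell\}\times V\times\Gamma$, and define $y_H(\omega)\in\mathbb R^{\mathcal O}$ to have the entry $\Theta(\omega[0,\tau])$ in coordinate
\[
\big(\tau,\ \omega_\tau,\ g(\LE(\omega[0,\tau]))\big)
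\]
and zeros elsewhere. For a distribution $\nu$, let $y_H(\nu)$ be the mean of $y_H(\omega)$. Then $\norm{y_H(\nu)}_1\le1$, and
\begin{equation}\label{eqn:output}
\Phi=\sum_{x\in V,\,\gamma\in\Gamma}f(x,\gamma)\;y_\emptyset(\pi_{o,\ell})(\ell,x,\gamma).
\end{equation}
Define the total error and the compression error by
\[
d_H(u,t)=\norm{y_H(\nu_{u,t})-y_H(\pi_{u,t})}_1,\qquad
c_H(u,t)=\norm{y_H(\nu_{u,t})-y_H(\tnu_{u,t})}_1,
\]
with $c_H(u,0)=0$. The next lemma says that compression errors are incurred along the \emph{true} walk, and are not amplified.

\begin{lemma}\label{lem:stable}
For any choice of the probability distributions $\nu_{u,t}$,
\[
d_\emptyset(o,\ell)\le\sum_{j=0}^{\ell}\Ex\big[c_{H(X[0,j])}(X_j,\ell-j)\big].
\]
\end{lemma}

\begin{proof}
Let $u\notin H$ and $H^+=H\cup\{u\}$. Let $\rho_H(u,s)$ be the probability that the random walk from $u$ first returns to $u$ at time $s$, having avoided~$H$. We claim that, for $t\ge1$,
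\begin{equation}\label{eqn:recursion}
d_H(u,t)\le c_H(u,t)+\sum_{v\notin H^+}P(u,v)\,d_{H^+}(v,t-1)+\sum_{s=1}^t\rho_H(u,s)\,d_H(u,t-s).
\end{equation}
The first term accounts for passing from $\nu_{u,t}$ to $\tnu_{u,t}$. We pass from $\tnu_{u,t}$ to $\pi_{u,t}$ in two stages.

First change the law of $\omega$ in step (1) to $\pi_{v,t-1}$, leaving step (3) as it is. Condition on $e=(u,v)$. If $v\in H^+$, then $y_H$ of the output does not depend on~$\omega$. Otherwise its conditional mean given $\omega$ is $\Lambda\,y_{H^+}(\omega)$, where the linear map $\Lambda$ acts as follows on the unit vector $(\tau,x,\gamma)$ with $\tau\le t-1$.
\begin{itemize}
\item If $x\ne u$, the image is the unit vector $(\tau+1,x,g(e)\gamma)$.
\item If $x=u$, the image is $\theta(g(e)\gamma)\,y_H(\nu_{u,t-\tau-1})$, with all time indices increased by $\tau+1$.
\end{itemize}
Both cases follow from Lemma~\ref{lem:LE}(1). In the first, $\omega[0,\tau]$ avoids $H(e)=\{u\}$. In the second, the return to $u$ erases the cycle $e\,\LE(\omega[0,\tau])$ and leaves an empty history. Every image has $\ell_1$ norm at most~$1$, so $\Lambda$ does not increase $\ell_1$ norms. This stage therefore costs at most the first sum in \eqref{eqn:recursion}.

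Now change the law of $\omega'$ in step (3) to $\pi_{u,t-s}$. This matters only if $e\omega$ returns to $u$ before visiting~$H$. As $e\omega$ now has the true law, this happens at time $s$ with probability $\rho_H(u,s)$. In that case $y_H$ of the output is a time shift of $y_H(\omega')$, multiplied by a number in $[0,1]$ that does not depend on~$\omega'$. This gives the second sum, and proves \eqref{eqn:recursion}.

Let $Y$ be the random walk from $u$, and put
\[
D_H(u,t)=\sum_{j=0}^t\Ex\Big[\ind{Y[0,j]\text{ avoids }H}\;c_{H\cup H(Y[0,j])}(Y_j,t-j)\Big].
\]
Then $D$ satisfies \eqref{eqn:recursion} with equality. The term $j=0$ is $c_H(u,t)$. At times $j\ge1$ before the first return to~$u$, the history of $Y$ consists of $u$ and the history of the walk started at~$Y_1$; these times give the first sum. At the first return the history becomes empty, so the remaining times give the second sum. By induction on $t$ we have $d_H(u,t)\le D_H(u,t)$. Take $H=\emptyset$, $u=o$ and $t=\ell$.
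\end{proof}

Lemma~\ref{lem:stable} tells us which norm to use. Fix $u$ and $t$, and put $j=\ell-t$. Consider functions from the walks $\alpha$ of length $j$ from $o$ to $u$ into $\mathbb R^{\mathcal O}$, with inner product $\sum_\alpha P(\alpha)\langle z(\alpha),z'(\alpha)\rangle$. To a walk $\omega$ of length $t$ from $u$ associate the function
\[
z_\omega(\alpha)=y_{H(\alpha)}(\omega).
\]
Clearly $\norm{z_\omega}\le1$.

\begin{lemma}\label{lem:gram}
Given $\omega$ and $\omega'$, we can compute $\langle z_\omega,z_{\omega'}\rangle$ within additive error $\eta$ deterministically, in time polynomial in the input size, $\ell$ and $1/\eta$.
\end{lemma}

\begin{proof}
Let $b_\tau=\Theta(\omega[0,\tau])\,\Theta(\omega'[0,\tau])$ if these two prefixes end at the same vertex and their loop erasures have the same label. Otherwise let $b_\tau=0$. Then
\[
\langle z_\omega,z_{\omega'}\rangle=\sum_{\tau=0}^tb_\tau\sum_\alpha P(\alpha)\,\ind{\tau_{H(\alpha)}(\omega)=\tau}\,\ind{\tau_{H(\alpha)}(\omega')=\tau}.
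\]
With $T_i=\{\omega_0,\dots,\omega_{i-1}\}$ we have
\[
\ind{\tau_H(\omega)=\tau}=\ind{H\cap T_\tau=\emptyset}-\ind{\tau<t}\,\ind{H\cap T_{\tau+1}=\emptyset},
\]
and similarly for $\omega'$. A history misses two sets exactly when it misses their union. So each inner sum is a signed sum of at most four numbers $p_j(u,T)$. Compute these within $\eta/(4(t+1))$ by Proposition~\ref{prop:avoid}.
\end{proof}

The whole procedure is Algorithm~\ref{alg:splice}.

\begin{algorithm}
\caption{Splice and compress}\label{alg:splice}
$\xi\gets\eps/((\ell+1)\,n\abs{\mathcal O})$, \ $L\gets\lceil2/\xi^2\rceil$\;
Let $\nu_{u,0}$ be concentrated on the walk of length $0$ at $u$, for each $u\in V$\;
\For{$t=1,\dots,\ell$ and each $u\in V$}{
List the spliced distribution $\tnu_{u,t}$\;
Compute $\langle z_\omega,z_{\omega'}\rangle$ within $\xi^2/16$ for all $\omega,\omega'$ in its support\;
Select $L$ walks by Lemma~\ref{lem:compress}, and let $\nu_{u,t}$ be their empirical distribution\;
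}
\KwRet{the right side of \eqref{eqn:output}, with $\nu_{o,\ell}$ in place of $\pi_{o,\ell}$}
\end{algorithm}

\begin{theorem}\label{thm:walk}
For every labelled chain and all $\theta$, $f$, $o$, $\ell$ and $0<\eps<1$, Algorithm~\ref{alg:splice} computes the expectation \eqref{eqn:Phi} within additive error~$\eps$. It is deterministic, and its run-time is polynomial in the input size, $\ell$ and $1/\eps$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compress}, the means of $z_\omega$ under $\nu_{u,t}$ and $\tnu_{u,t}$ are at distance at most~$\xi$. By Cauchy--Schwarz, with $j=\ell-t$,
\[
\Ex\big[\ind{X_j=u}\,c_{H(X[0,j])}(u,t)\big]\le\abs{\mathcal O}^{1/2}\xi .
\]
Summing over $u$ and $j$ in Lemma~\ref{lem:stable} gives $d_\emptyset(o,\ell)\le\eps$. The accuracy now follows from \eqref{eqn:output}. Each $\tnu_{u,t}$ is supported on at most $\abs AL^2$ walks, and the probabilities in each $\nu_{u,t}$ are multiples of $1/L$. Together with Lemma~\ref{lem:gram}, this gives the run-time.
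\end{proof}

For example, take $\theta\equiv1$, let $\Gamma=\{0,1\}$ under multiplication, and give the label $0$ exactly to the arcs entering a vertex $x\ne o$. We obtain the probability that $\LE(X)$ visits~$x$. Taking $\Gamma=\mathbb Z_n$ gives the distribution of its length.

\section{Approximating the partition function}\label{sec:popping}

Assume now that $\theta(\gamma\gamma')=\theta(\gamma'\gamma)$ for all $\gamma,\gamma'\in\Gamma$. Then $\theta(C)=\theta(g(C))$ does not depend on where the directed cycle $C$ starts. Given $S\subseteq V$, let each vertex of $S$ draw one outgoing arc independently according to~$P$, and put
\begin{equation}\label{eqn:Z}
Z(S)=\Ex\prod_{C\text{ formed}}\big(1-\theta(C)\big)=\sum_{\mathcal C}\prod_{C\in\mathcal C}\big(-\theta(C)P(C)\big).
\end{equation}
Here $\mathcal C$ ranges over the collections of vertex-disjoint directed cycles within~$S$. The first expression shows that $Z(S')\ge Z(S)$ whenever $S'\subseteq S$.

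The \emph{cycle popping} algorithm starts from these arcs. Each cycle that forms is popped with probability $\theta(C)$, meaning that its vertices draw new arcs, and is otherwise kept for good. Suppose $Z(S)>0$, and put
\[
R_S(v)=\frac{Z(S\setminus\{v\})}{Z(S)},\qquad K(S)=\sum_{v\in S}R_S(v).
\]
By the run-time formula for extremal partial rejection sampling (see \cite{GJL19} and \cite[Sections 3 and~6]{GJ21}), $K(S)$ is the expected number of arcs that the algorithm draws. Our proofs use only the displayed definition.

The first identity below is an instance of the classical correspondence between walks and heaps of cycles~\cite{Vie86,Mar00}. We include a proof.

\begin{lemma}\label{lem:ratio}
If $Z(S)>0$ and $v\in S$, then
\[
\sum_\omega P(\omega)\Theta(\omega)=R_S(v)\qquad\text{and}\qquad
\sum_\omega\abs\omega P(\omega)\Theta(\omega)\le K(S)^2,
\]
where $\omega$ ranges over the closed walks at $v$ that stay in $S$.
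\end{lemma}

\begin{proof}
We prove the identity by induction on $\abs S$, for an arbitrary function $\theta$ from cycles to $[0,1]$. Let $\rho$ be the contribution of the walks of positive length that visit $v$ only at their ends. Classify them by the last erased cycle $C$, with vertices $v=v_0,v_1,\dots,v_k$. By Lemma~\ref{lem:LE}, the induction hypothesis and \eqref{eqn:Z},
\begin{align*}
\rho&=\sum_{C\ni v}\theta(C)P(C)\prod_{i=1}^kR_{S\setminus\{v_0,\dots,v_{i-1}\}}(v_i)\\
&=\sum_{C\ni v}\theta(C)P(C)\frac{Z(S\setminus C)}{Z(S\setminus\{v\})}
=1-\frac{Z(S)}{Z(S\setminus\{v\})}.
\end{align*}
Thus $\rho<1$. Cutting at the visits to $v$ shows that the full sum is $1/(1-\rho)=R_S(v)$.

For the inequality, replace $\theta(C)$ by $z^{\abs C}\theta(C)$ with $0<z\le1$. This gives polynomials $Z_z(S)\ge Z(S)$, and it multiplies the weight of a closed walk by $z^{\abs\omega}$. Counting the vertices covered by $\mathcal C$ in \eqref{eqn:Z},
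\[
\frac{\mathrm d}{\mathrm dz}\log Z_z(S)\Big|_{z=1}=\sum_{u\in S}\frac{Z(S)-Z(S\setminus\{u\})}{Z(S)}=\abs S-K(S)\le0 .
\]
The same holds for $S\setminus\{v\}$. So the derivative of $Z_z(S\setminus\{v\})/Z_z(S)$ at $z=1$ is at most $R_S(v)K(S)\le K(S)^2$. By monotone convergence this derivative is the second sum.
\end{proof}

\begin{theorem}\label{thm:popping}
There is a deterministic algorithm which, given a labelled chain, a function $\theta$ as above, a set $S$ with $Z(S)>0$, a bound $K\ge K(S)$ and $0<\eps<1$, computes $Z(S)$ within relative error~$\eps$. Its run-time is polynomial in the input size, $K$ and $1/\eps$.
\end{theorem}

\begin{proof}
Removing the vertices of $S$ one at a time expresses $1/Z(S)$ as a product of at most $n$ ratios $R_{S'}(v)$ with $S'\subseteq S$. Each is at least~$1$, so it suffices to compute each within additive error $\eps/(4n)$. The identity in Lemma~\ref{lem:ratio} shows that $R_{S'}(u)\le R_S(u)$, and hence $K(S')\le K$. By the inequality in that lemma, walks longer than $\ell_0=\lceil8nK^2/\eps\rceil$ contribute at most $\eps/(8n)$ to $R_{S'}(v)$.

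Make every vertex outside $S'$ absorbing, by replacing its outgoing arcs with one loop. The contribution of the walks of length $\ell$ is then \eqref{eqn:Phi} with $o=v$ and $f(x,\gamma)=\ind{x=v}$. For each $\ell\le\ell_0$, compute it within $\eps/(8n(\ell_0+1))$ by Theorem~\ref{thm:walk}.
\end{proof}

\section{Approximating the number of bases}\label{sec:frame}

Let $\Gamma$ be a finite group. A \emph{gain graph} is a graph $G=(V,E)$ with ordinary edges, which have two distinct ends and may be parallel, and \emph{half-edges}, which have one end. Each orientation of an ordinary edge has a \emph{gain} in~$\Gamma$, and opposite orientations have inverse gains. A cycle is \emph{balanced} if the product of its gains is the identity. In the \emph{frame matroid}~\cite{Zas91}, a set $I\subseteq E$ is independent if each component of $(V,I)$ either is a tree with at most one half-edge attached, or has no half-edge and exactly one cycle, which is unbalanced. (An unbalanced loop behaves as a half-edge, and a balanced loop is in no basis.) Let $n=\abs V$ and $m=\abs E$.

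\begin{theorem}\label{thm:frame}
There is an FPTAS for the number of bases of the frame matroid of a gain graph, where the multiplication table of $\Gamma$ is part of the input.
\end{theorem}

\begin{proof}
The number of bases is multiplicative over components, so let $G$ be connected. Suppose that $G$ has no half-edge and no unbalanced cycle; the latter can be tested on the fundamental cycles of one spanning tree. Then the bases are the spanning trees, and the matrix-tree theorem counts them. In every other case the matroid has rank~$n$. Let $\mathcal B$ be its set of bases.

Form a labelled chain on $V$ and one extra absorbing vertex. An ordinary edge gives two opposite arcs, labelled by their gains. A half-edge gives an arc to the extra vertex. Each arc leaving $v\in V$ has probability $1/\deg(v)$. Let $\theta$ be $1$ on the identity and $1/2$ elsewhere.

In the first expression of \eqref{eqn:Z}, a choice of arcs has weight zero if it uses both orientations of an edge or contains a balanced cycle. For $S=V$, the other choices are orientations of bases. A basis with $c$ cycles arises from $2^c$ choices, each of weight $2^{-c}$. Hence
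\[
\abs{\mathcal B}=Z(V)\prod_{u\in V}\deg(u).
\]
In the same way, $Z(V\setminus\{v\})\prod_{u\ne v}\deg(u)$ counts the independent sets of size $n-1$ in which the component of $v$ is a tree with no half-edge. Each of these lies in a basis, so there are at most $n\abs{\mathcal B}$ of them. Therefore $R_V(v)\le n\deg(v)$ and $K(V)\le2mn$. Apply Theorem~\ref{thm:popping}.
\end{proof}

\begin{corollary}\label{cor:matrix}
Over the rationals, and over any fixed finite field, there is an FPTAS for the number of bases of the column matroid of a matrix with at most two non-zero entries in each column.
\end{corollary}

\begin{proof}
Take the rows as vertices and discard zero columns. A column with one non-zero entry is a half-edge. A column with entries $a$ and $b$ in rows $u$ and $v$ is an edge with gain $-a/b$ from $u$ to~$v$. The columns of a cycle are dependent exactly when it is balanced, and the column matroid is the frame matroid. Over a finite field $\mathbb F$, Theorem~\ref{thm:frame} thus applies, with run-time polynomial also in $\abs{\mathbb F}$.

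Over the rationals, scale the matrix to have integer entries, and let $r$ be its rank. Hadamard's inequality gives a bound $h\ge1$, polynomial in the input size, on the number of primes dividing any non-zero minor. Reduce the matrix modulo each of the first $\lceil2h/\eps\rceil$ primes, and keep the reductions of rank~$r$. Every basis of such a reduction is a basis over the rationals. Conversely, each rational basis remains a basis for at least a fraction $1-\eps/2$ of the primes. So some reduction retains at least this fraction of the bases. Estimate each count within relative error $\eps/2$ and output the largest estimate. The primes have polynomially bounded magnitude, so the run-time is polynomial.
\end{proof}

Giving the edges of a graph distinct primes as gains makes every cycle unbalanced, which yields its bicircular matroid. So the exact version of the rational problem is \numP-hard~\cite{GN06}.

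\section{Lifts of graphic matroids}

In this section gain graphs have no half-edges, and $\st(G)$ is the number of spanning trees of~$G$. The \emph{lift matroid}~\cite{Zas91} has as independent sets the edge sets that contain at most one cycle and no balanced cycle. For $\Gamma=\mathbb Z_2$ these are the even-cycle matroids. To count their bases, and those of higher-rank lifts, we need several paths of a uniform spanning tree at once.

Let $G$ be connected and let $U\subseteq V$ with $\abs U\ge2$. Given a spanning tree, let $F$ be its smallest subtree containing~$U$. Let $B$ consist of $U$ and the vertices of degree at least three in~$F$. Then $B$ cuts $F$ into $r=\abs B-1\le2\abs U$ paths, which we orient using a fixed order on~$V$. The \emph{shape} of the spanning tree records, for each path, its ends $a_i,b_i$, its length and its gain. When $\abs U$ is bounded there are polynomially many candidate shapes: the pairs $a_ib_i$ form a tree on a set $B\supseteq U$ in which the vertices outside $U$ have degree at least three.

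\begin{proposition}\label{prop:shape}
For bounded $\abs U$, the probability that a uniform spanning tree has a given shape can be computed within additive error $\eps$ deterministically, in time polynomial in the input size and $1/\eps$.
\end{proposition}

\begin{proof}
Let $P$ be the simple random walk on $G$, let $\theta\equiv1$, and put $S=V\setminus B$. Consider tuples of paths $(\sigma_1,\dots,\sigma_r)$ with the prescribed ends, lengths and gains, whose interiors are disjoint and lie in~$S$. Write $I$ for the union of the interiors. A tree has the given shape exactly when it contains such a tuple, and the tuple is then unique. Orienting the other edges towards the tuple shows that it lies in $Z(S\setminus I)\prod_{v\in S\setminus I}\deg(v)$ spanning trees. Likewise $\st(G/B)=Z(S)\prod_{v\in S}\deg(v)$, where $G/B$ is obtained by identifying the vertices of~$B$. The required probability is therefore
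\[
q=\kappa\sum_{(\sigma_i)}\frac{Z(S\setminus I)}{Z(S)}\prod_{i=1}^rP(\sigma_i),
\qquad\text{where}\qquad
\kappa=\frac{\st(G/B)}{\st(G)}\prod_{i=1}^r\deg(a_i).
\]
Each spanning tree of $G/B$ is obtained from a spanning tree of $G$ by deleting $r$ edges, so $\kappa\le(mn)^r$. We can compute $\kappa$ exactly.

We join the paths into one by an auxiliary chain on $S\cup\{c_0,\dots,c_r,\dagger\}$, in which $c_r$ and $\dagger$ are absorbing. Put $\eta=\eps/(4r^2)$. At $v\in S$ the chain picks a uniform edge at~$v$, and at $c_{i-1}$ it picks a uniform edge at~$a_i$. If the other end of the edge is in~$S$, it moves there. If the other end is $b\in B$, it moves to each $c_i$ with $b_i=b$ with probability~$\eta$, and otherwise to~$\dagger$. The tuples correspond to the paths of this chain through $c_0,\dots,c_r$, in that order, whose segments have the prescribed lengths and gains.

Let $q'$ be the probability that the walk from $c_0$, run until absorption, has such a path as its loop erasure. Let $S'=S\cup\{c_0,\dots,c_{r-1}\}$. The two chains have the same $Z$ on subsets of~$S$. So Lemmas \ref{lem:LE}(3) and~\ref{lem:ratio} give
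\[
q'=\eta^r\sum_{(\sigma_i)}\frac{Z(S\setminus I)}{Z(S')}\prod_{i=1}^rP(\sigma_i)=\frac{\eta^rq}{\kappa}\cdot\frac{Z(S)}{Z(S')} .
\]
For $i<r$, a walk from $c_i$ returns to $c_i$ with probability at most $r\eta$. By Lemma~\ref{lem:ratio}, it follows that $1\le Z(S)/Z(S')\le(1-r\eta)^{-r}\le1+\eps/2$. Thus it suffices to compute $q'$ within $\eps\eta^r/(2(mn)^r)$.

For this we use the monoid of sequences $(h_0,i_1,h_1,\dots,i_p,h_p)$ with $p\le r$, each $h_k\in\Gamma\times\mathbb Z_n$ and each $i_k\in\{1,\dots,r\}$. The product concatenates two sequences and multiplies the two entries that meet. Products with $p>r$ are identified with an additional zero element. This monoid has polynomial size. An arc along an edge of gain $\gamma$ is labelled $((\gamma,1))$, or $((\gamma,1),i,\mathrm{id})$ if it enters~$c_i$. The label of a path then records the order in which it visits the $c_i$, and the gains and lengths of its segments.

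Finally, hitting times in $G$ have mean at most $2mn$, and each attempt to enter $B$ ends at $\dagger$ with probability at least $1/2$. So the expected absorption time is $O(mn)$. By Markov's inequality we may stop the walk after polynomially many steps, and Theorem~\ref{thm:walk} applies.
\end{proof}

\begin{theorem}\label{thm:lift}
Fix an integer $k\ge1$ and a finite field $\mathbb F$. There is an FPTAS for each of the following:
\begin{enumerate}
\item the number of bases of the lift matroid of a gain graph, where the multiplication table of $\Gamma$ is part of the input;
\item the number of bases of a matrix over $\mathbb F$ given as the oriented incidence matrix of a loopless graph together with $k$ arbitrary rows;
\item the number of connected spanning subgraphs with $n-1+k$ edges in a loopless graph with $n$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. In (1) and (2), identifying one vertex from each component does not change the matroid, and in (3) the answer is otherwise zero. In (1), put $k=1$; we may assume that some cycle is unbalanced, as otherwise the bases are the spanning trees. In (2), delete redundant extra rows and decrease $k$ so that the rank is $n-1+k$; again the case $k=0$ is graphic. Regard the extra rows as gains in the additive group $\mathbb F^k$. In (3), we may assume $m\ge n-1+k$.

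In each case we must count a family $\mathcal F$ of connected spanning subgraphs with $n-1+k$ edges. Every spanning tree lies in a member of~$\mathcal F$, and each member contains at most $m^k$ spanning trees. Hence $\abs{\mathcal F}\ge\st(G)/m^k$. Counting each member through its spanning trees,
\[
\abs{\mathcal F}=\sum_{D}\st(G-D)\;\Ex\left[\frac{\ind{Y\cup D\in\mathcal F}}{\st(Y\cup D)}\right].
\]
Here $D$ ranges over the $k$-sets of edges with $G-D$ connected, and $Y$ is a uniform spanning tree of $G-D$.

Let $U$ be the set of ends of~$D$. The shape of $Y$ determines $Y\cup D$ up to isomorphism and pendant trees, so it determines $\st(Y\cup D)$. It also determines the gains of the $k$ fundamental cycles, and these decide membership in~$\mathcal F$: in (1) the gain must not be the identity, in (2) the gains must be linearly independent, and in (3) there is no condition. Summing over shapes and using Proposition~\ref{prop:shape}, we compute each expectation within $\eps/m^{2k}$. The total error is at most $\eps\,\st(G)/m^k\le\eps\abs{\mathcal F}$.
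\end{proof}

\end{document}
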